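\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}

\newtheoremstyle{main}{3pt}{3pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{main}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Poisson Structures without Traces on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that every sphere of dimension at least five carries a smooth
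  Poisson structure for which each smooth function is a finite sum of
  Poisson brackets. Such a structure has no invariant measure, no
  invariant distribution and no compact symplectic leaf. The same holds
  for a homotopy $4$-sphere, whereas every Poisson structure on a sphere
  of dimension at most three has an invariant measure. The main
  ingredient is an explicit contractible symplectic $4$-manifold whose
  boundary is foliated by symplectic surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Liouville's theorem provides every closed symplectic manifold with a
measure which is preserved by all Hamiltonian flows. On a closed Poisson
manifold $(M,\Pi)$ the corresponding objects are the \textbf{Poisson
traces}, that is, the linear functionals $\varphi$ on $C^\infty(M)$ with
\[
  \varphi(\{f,g\})=0\qquad\forall f,g\in C^\infty(M)\,.
\]
The positive ones are the invariant measures. Weinstein's modular class
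\cite{Weinstein} is the obstruction to a trace given by a smooth positive
density. Singular traces are much harder to exclude: every zero of $\Pi$
gives one, and so does every compact leaf.

One may therefore ask whether the topology of $M$ can force the existence
of a trace for \emph{all} Poisson structures. This happens for the spheres
of dimension at most three, the case of $S^3$ being a consequence of
Novikov's compact leaf theorem \cite{Novikov}. The problem we address is
whether this persists in higher dimension:
\begin{center}
  \emph{Does every Poisson structure on $S^d$ have a non-zero trace?}
\end{center}

Poisson manifolds without invariant measures are known from foliation
theory. The weak stable foliation of the geodesic flow of a hyperbolic
surface is an example, and the general mechanism is described by Sullivan
\cite{Sullivan} and Haefliger \cite{Haefliger}. Regular structures cannot
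settle the problem, however, since the tangent bundle of an
even-dimensional sphere has no non-trivial proper subbundle. The published
constructions on spheres of which we are aware all have traces.
Mitsumatsu's symplectic foliation of $S^5$ \cite{Mitsumatsu} has a compact
leaf. The rank two structures on $4$-manifolds of \cite{GSV} and the
generically symplectic structures of M\u{a}rcu\c{t} \cite{Marcut} have
zeros.

Our main result, Theorem~\ref{Thm: spheres}, answers the question in the
negative for every $d\geq5$. We construct a Poisson structure on $S^d$ with
\[
  C^\infty(S^d)=\{C^\infty(S^d),C^\infty(S^d)\}\,.
\]
This settles the problem for all $d\neq4$. In dimension four the
construction gives a homotopy sphere, which we have not identified with the
standard one, so the case of the standard $S^4$ remains open. We have not
found the question stated in this form in the literature. It is the
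natural extension to Poisson geometry of the invariant measure form of
Novikov's theorem.

The idea is to write $S^d=\partial(O\times D^{d-3})$, where $O$ is a
contractible symplectic $4$-manifold whose boundary carries a foliation by
symplectic surfaces. The interior of $O$ becomes a symplectic leaf of
infinite volume, and the traces are then governed by the holonomy of the
boundary foliation. Several ingredients are borrowed. The symplectic
collar of a foliation is that of Eliashberg and Thurston \cite{ET}. Flat
extensions of Poisson structures across contact and cosymplectic
boundaries appear in \cite{Marcut}. The passage from functions to holonomy
follows \cite{Haefliger}. The manifold $O$ is a symplectic version of the
contractible surfaces obtained from line arrangements by tom Dieck and
Petrie \cite{tDP}, and its boundary is foliated by the method of
\cite{EHN,JN}.

The text is arranged as follows. Section~\ref{Sec: properties} collects
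elementary properties of sums of brackets and treats spheres of low
dimension. Section~\ref{Sec: boundaries} attaches Poisson manifolds to a
symplectic $4$-manifold with foliated boundary and gives a criterion for
the absence of traces. Section~\ref{Sec: filling} constructs a
contractible manifold which meets this criterion.
Section~\ref{Sec: spheres} contains the main theorem and further examples.

\section{Basic Properties of Sums of Brackets}
\label{Sec: properties}

All manifolds, foliations and functions are smooth, and functions are real
valued. We set $\T:=\R/\mathbb{Z}$ and measure angular coordinates in full
turns. The Poisson tensor of $\dd x\wedge\dd y$ is
$\partial_x\wedge\partial_y$.

\begin{definition}
  Let $(M,\Pi)$ be a closed Poisson manifold, and let
  $\B(M)\subseteq C^\infty(M)$ be the space of finite sums of Poisson
  brackets. We call $(M,\Pi)$ \textbf{perfect} if $\B(M)=C^\infty(M)$.
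\end{definition}

Thus $(M,\Pi)$ is perfect if and only if it has no non-zero trace,
continuous or not.

\begin{remark}\label{Rmk: number of brackets}
  Let $x=(x_1,\dots,x_k)$ embed $M$ into $\R^k$. Every function on $M$ has
  the form $G(x)$, and
  \[
    \{f,G(x)\}=\sum_i\{f\,\partial_iG(x),x_i\}\,,
  \]
  because $\sum_{i,j}\partial_i\partial_jG(x)\{x_j,x_i\}=0$. Hence every
  element of $\B(M)$ can be written as $\sum_{i=1}^k\{f_i,x_i\}$.
\end{remark}

Perfectness can be tested on any open set which meets all the leaves.

\begin{lemma}\label{Lem: propagation}
  Let $(M,\Pi)$ be closed, and let $U\subseteq M$ be an open set which
  meets every symplectic leaf. If $\Cc(U)\subseteq\B(M)$, then $(M,\Pi)$
  is perfect.
\end{lemma}
\begin{proof}
  If $\Psi_t$ is the flow of the Hamiltonian vector field $\{\cdot,h\}$,
  then
  \[
    f\circ\Psi_1-f=\Big\{\int_0^1f\circ\Psi_t\,\dd t\,,\,h\Big\}\in\B(M)\,.
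  \]
  Hence $\Cc(\Psi(U))\subseteq\B(M)$ for every finite composition $\Psi$
  of Hamiltonian flows. These compositions act transitively on each leaf,
  so the sets $\Psi(U)$ cover $M$. A partition of unity concludes the
  proof.
\end{proof}

\begin{proposition}\label{Prop: low dimension}
  For $1\leq d\leq3$, every Poisson structure on $S^d$ has a non-zero
  positive trace.
\end{proposition}
\begin{proof}
  Integration against the Liouville form of a compact leaf is such a
  trace. A zero of $\Pi$ is a compact leaf, so assume that there is none.
  Then either $d=2$ and $S^2$ is itself a leaf, or $d=3$ and the leaves
  form an oriented foliation of codimension one. The latter has a compact
  leaf by \cite{Novikov}.
\end{proof}

\section{Poisson Manifolds from Foliated Boundaries}
\label{Sec: boundaries}

\begin{definition}
  A \textbf{filled foliation} $(O,\omega,\F)$ consists of a compact
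  connected symplectic $4$-manifold $(O,\omega)$ with non-empty boundary
  $Z$ and a foliation $\F$ of $Z$ by symplectic surfaces. Equivalently,
  $\F$ is transverse to the kernel of $\sigma:=\omega|_{TZ}$, which is
  called the \textbf{characteristic direction}.
\end{definition}

Throughout this section we fix a filled foliation and a compact connected
manifold $X$ with boundary $N$. We shall put a Poisson structure on the
closed manifold
\[
  M_X:=\partial(O\times X)=(O\times N)\cup(Z\times X)\,,
\]
with corners smoothed.

\subsection{The Poisson Structure}

Write $T\F=\ker\alpha$, with the sign of $\alpha$ chosen so that
$\alpha\wedge\sigma$ gives the boundary orientation of $Z$. Since
$\alpha\wedge\dd\alpha=0$, on $Z\times\R$ we have
\[
  \big(\sigma+\dd(s\alpha)\big)^2=2\,\dd s\wedge\alpha\wedge\sigma\neq0\,,
\]
where $s$ is the coordinate on $\R$. By the neighbourhood theorem for
hypersurfaces, a collar of $Z$ in $O$ is symplectomorphic to
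$Z\times(-\varepsilon,0]$ with the form $\sigma+\dd(s\alpha)$. We thus
obtain a connected symplectic manifold
\[
  \widehat O:=O\cup\big(Z\times[0,\infty)\big)\,.
\]

We now bring $s=\infty$ to finite distance. Fix a decreasing
diffeomorphism $u\colon(0,\infty)\to\R$ with $u(t)=e^{1/t}$ for $t\leq1$,
and set $s(t):=2^{u(t)}$. Let $\widehat X:=X\cup(N\times[0,\infty))$, with
$t$ the coordinate on the added collar. Gluing by $s=s(t)$ gives
\[
  M_X\cong(\widehat O\times N)\cup_{Z\times N\times(0,\infty)}(Z\times\widehat X)\,.
\]
In this description $M_X$ is the disjoint union of the open set
$\widehat O\times N$ and the closed set $Z\times X$. Let $\Pi$ be the
bivector field whose symplectic leaves are
\begin{equation}\label{Eq: leaves}
  \widehat O\times\{n\}\quad(n\in N)\,,\qquad
  (L,\sigma)\times\{p\}\quad(L\text{ a leaf of }\F,\ p\in X)\,.
\end{equation}

To check its smoothness, define $m_c\colon\widehat X\to\widehat X$ for
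$c>0$ as follows. It is the identity on $X$. On the added collar it
preserves the $N$-component and multiplies $s(t)$ by $c$. For small $t>0$
it is given by
\[
  t\longmapsto\frac{t}{1+t\log\big(1+e^{-1/t}\log_2c\big)}\,,
\]
which differs from $t$ by a function flat at $t=0$. Therefore $m_c(p)$ is
smooth in $(c,p)$, and $m_c\circ m_{c'}=m_{cc'}$. Likewise the vector field
$s'(t)^{-1}\partial_t$ is flat at $t=0$. We denote by $V$ its extension by
zero to $\widehat X$.

An \textbf{adapted chart} of $Z$ is a chart $D\times I\ni(x_1,x_2,w)$, with
$D$ an open disc and $I$ an open interval, in which
\[
  \sigma=\dd x_1\wedge\dd x_2\,,\qquad\alpha=c(x,w)\,\dd w\,,\qquad c>0\,.
\]
Such charts exist near every point: take for $w$ a local first integral of
$\F$, and for $x_1,x_2$ Darboux coordinates on the local quotient by
$\ker\sigma$.

\begin{lemma}\label{Lem: normal form}
  The bivector field $\Pi$ is a smooth Poisson structure on $M_X$. Over an
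  adapted chart, in the coordinates $(x,w,q)\in D\times I\times\widehat X$
  with $q:=m_{c(x,w)}(p)$, it reads
  \begin{equation}\label{Eq: normal form}
    \Pi=\partial_{x_1}\wedge\partial_{x_2}+V(q)\wedge\partial_w\,.
  \end{equation}
\end{lemma}
\begin{proof}
  For $p\in X$ we have $q=p$ and $V=0$, so \eqref{Eq: normal form} holds.
  For $p\notin X$ we have $s(p)\alpha=s(q)\,\dd w$. The symplectic form of
  the leaves is then $\dd x_1\wedge\dd x_2+\dd s(q)\wedge\dd w$, which
  again gives \eqref{Eq: normal form}. The right-hand side is smooth, and
  it is Poisson because the four vector fields commute. Outside
  $Z\times\widehat X$ there is nothing to prove.
\end{proof}

\subsection{Holonomy and Sums of Brackets}

A change $w'=g(w)$ of the transverse coordinate replaces $c$ by $c/g'$.
It therefore acts on $(w,q)$ by
\[
  \widehat g(w,q):=\big(g(w),\,m_{1/g'(w)}(q)\big)\,.
\]
The assignment $g\mapsto\widehat g$ respects composition. The next lemma
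is the analogue in our setting of Haefliger's integration along the leaves
\cite{Haefliger}.

\begin{lemma}\label{Lem: holonomy}
  Let $D\times I$ be an adapted chart.
  \begin{enumerate}
  \item The class of $f\in\Cc(D\times I\times\widehat X)$ modulo $\B(M_X)$
    depends only on $F:=\int_Df\,\dd x_1\dd x_2\in\Cc(I\times\widehat X)$.
    We denote it by $[F]$.
  \item Let $g\colon I_1\to I_2$ be a diffeomorphism between open
    subintervals of $I$ which belongs to the holonomy pseudogroup of $\F$.
    Then $[F\circ\widehat g]=[F]$ for all $F\in\Cc(I_2\times\widehat X)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \begin{description}
  \item[1] If $F=0$, then $f=\partial_{x_1}a+\partial_{x_2}b$ with $a,b$
    compactly supported in $D\times I\times\widehat X$. By
    \eqref{Eq: normal form} we get $f=\{a,x_2\}-\{b,x_1\}$, where $x_1,x_2$
    are cut off away from the supports of $a$ and $b$.
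  \item[2] Suppose that two adapted charts contain a point $z$, and that
    their transverse coordinates are related near $z$ by $w'=\gamma(w)$.
    Let $F$ be supported over a small neighbourhood of $w(z)$. It is the
    integral of a function $f$ supported over a small neighbourhood of
    $z$. There the level surfaces of $(w,q)$ and of $(w',q')$ coincide,
    and both charts integrate over them with the area form $\sigma$. Hence
    the integral of $f$ in the second chart is
    $F\circ\widehat\gamma^{-1}$. Locally, $g$ is a composition of such
    transitions along a chain of charts. The claim follows by a partition
    of unity on $I_2$.\qedhere
  \end{description}
\end{proof}

We shall also need to solve one difference equation on $\widehat X$.

\begin{lemma}\label{Lem: series}
  For every $f\in\Cc(\widehat X)$ there is $h\in\Cc(\widehat X)$ with
  $h-\frac12h\circ m_{1/2}=f$.
\end{lemma}
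\begin{proof}
  The function $h:=\sum_{k\geq0}2^{-k}f\circ m_{2^{-k}}$ solves the
  equation and equals $2f$ on $X$. On the added collar we use the
  coordinate $u$ and suppress the variable in $N$. Then $f(u)=0$ for
  $u\leq u_0$, with $u_0$ a constant, and
  \[
    h(u)=\sum_{k\geq0}2^{-k}f(u-k)\,.
  \]
  This sum is locally finite and vanishes for $u\leq u_0$. So $h$ has
  compact support and is smooth for $t>0$. It remains to show that $h-2f$
  is flat as $t\to0^+$, that is, as $u\to\infty$.

  For $t\leq1$ we have $u\partial_u=-t^2\partial_t$. Hence
  $\partial_u^jf=O(u^{-j})$ as $u\to\infty$, and each $\partial_u^jf$ is
  bounded on $\R$. In the sum
  \[
    \partial_u^j(h-2f)(u)
    =\sum_{k\geq0}2^{-k}\big(\partial_u^jf(u-k)-\partial_u^jf(u)\big)\,,
  \]
  the terms with $k\leq u/2$ are $O(2^{-k}k\,u^{-j-1})$ by the mean value
  theorem, and the others add up to $O(2^{-u/2})$. Thus
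  $(u\partial_u)^j(h-2f)=O(u^{-1})$ for all $j$, which gives
  $\partial_t^j(h-2f)=O(t^{-2j}e^{-1/t})$. The same estimate applies after
  differentiating along $N$.
\end{proof}

\begin{definition}\label{Def: rich}
  A filled foliation has \textbf{rich holonomy} if there is an adapted
  chart $D\times(-30,30)$ such that:
  \begin{enumerate}
  \item every leaf of $\F$ meets $D\times(0,1)$;
  \item the maps
    \[
      g_1(w)=w+1\,,\qquad g_2(w)=w+\sqrt2\,,\qquad g_3(w)=2w\,,
    \]
    defined on $(-10,10)$, belong to the holonomy pseudogroup of $\F$.
  \end{enumerate}
\end{definition}

\begin{proposition}\label{Prop: criterion}
  If $(O,\omega,\F)$ has rich holonomy, then $(M_X,\Pi)$ is perfect.
\end{proposition}
\begin{proof}
  The open set $D\times(0,1)\times\widehat X$ meets all the leaves
  \eqref{Eq: leaves}. By Lemmas~\ref{Lem: propagation} and
  \ref{Lem: holonomy} it suffices to prove that $[F]=0$ for every
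  $F\in\Cc((0,1)\times\widehat X)$.

  We first use the dilation to remove the mean of $F$. Let
  $f(q):=\int F(w,q)\,\dd w$, and let $h$ be given by
  Lemma~\ref{Lem: series}. Choose $\chi\in\Cc((0,1))$ with integral $1$
  and set $G(w,q):=\chi(w)h(q)$. Then
  \[
    \int(G-G\circ\widehat g_3)\,\dd w=h-\tfrac12h\circ m_{1/2}=f\,,
    \qquad[G-G\circ\widehat g_3]=0\,.
  \]
  After subtracting $G-G\circ\widehat g_3$ from $F$ we may assume that
  $\int F\,\dd w=0$.

  The two translations now remove $F$, by an argument which goes back to
  Meisters \cite{Meisters}. The periodization
  $F^{\mathrm{per}}(w,q):=\sum_{n\in\mathbb{Z}}F(w+n,q)$ has mean zero in
  $w$. Moreover $|1-e^{2\pi in\sqrt2}|^{-1}=O(|n|)$. Dividing Fourier
  coefficients, we find $H\in\Cc(\T\times\widehat X)$ with
  \[
    F^{\mathrm{per}}(w,q)=H(w,q)-H(w+\sqrt2,q)\,.
  \]
  Choose $\chi_0\in\Cc((-1,1))$ with $\sum_n\chi_0(w+n)=1$, and set
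  \[
    F_1:=F-\chi_0H+(\chi_0H)\circ\widehat g_2\,.
  \]
  Then $[F_1]=[F]$, the support of $F_1$ lies over $(-3,1)$, and
  $F_1^{\mathrm{per}}=0$. Consequently $K(w,q):=\sum_{n\geq0}F_1(w+n,q)$
  has compact support over $(-3,1)$, and $F_1=K-K\circ\widehat g_1$. Hence
  $[F]=[F_1]=0$.
\end{proof}

\section{A Contractible Filled Foliation}
\label{Sec: filling}

We now construct a filled foliation with rich holonomy for which $O$ is
contractible. Its boundary is made of four circle bundles over pairs of
pants, and we begin by foliating such bundles.

\subsection{Foliations of Circle Bundles}

The following lemma is a special case of the results of \cite{EHN,JN}. We
include the proof in order to fix the signs.

\begin{lemma}\label{Lem: horizontal}
  Let $E\to S^2$ be the unit circle bundle of a complex line bundle of
  degree $e$. Fix three disjoint closed discs in $S^2$, with positively
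  oriented polar angles $\theta_1,\theta_2,\theta_3$. Over each of them
  fix a trivialization of $E$, with fibre angle $y$. Let
  $r_1,r_2,r_3\in\R$ satisfy one of the following conditions:
  \begin{enumerate}
  \item[(a)] $\sum_jr_j=-e$;
  \item[(b)] $r_j=n_j-\delta_j$, where $n_j\in\mathbb{Z}$,
    $\sum_jn_j=1-e$, $\delta_j>0$ and $\sum_j\delta_j<1$.
  \end{enumerate}
  Then over the complement of the three centres there is a foliation of
  $E$, transverse to the fibres, which equals
  $\ker(\dd y+r_j\dd\theta_j)$ over the $j$-th punctured disc.

  In case (a) the foliation is invariant under the circle action. In case
  (b) its holonomy is conjugate to the action on $\partial\mathbb{H}^2$ of
  the group generated by the rotations through $2\pi\delta_j$ about the
  vertices of a hyperbolic triangle with angles $\pi\delta_j$.
\end{lemma}
\begin{proof}
  Over the punctured sphere, an oriented circle bundle together with its
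  three trivializations is determined up to isomorphism by $e$. Replacing
  $y$ by $y+n\theta_j$ over the $j$-th disc, with $n\in\mathbb{Z}$, changes
  $(r_j,e)$ into $(r_j-n,e+n)$. This preserves both conditions, so we may
  prescribe $e$.

  In case (a) take $e=0$, so that $y$ is defined globally. There is a
  closed $1$-form $\beta$ on the punctured sphere which equals
  $r_j\dd\theta_j$ on the $j$-th disc. We take $\ker(\dd y+\beta)$.

  In case (b) we may assume that all $n_j=1$, so that $e=-2$. Doubling the
  triangle gives a hyperbolic metric on $S^2$ with cone angles
  $2\pi\delta_j$. We identify our discs with small metric discs about the
  cone points. The unit tangent bundle has the weak stable foliation, whose
  leaves are locally the level sets of the endpoint map to
  $\partial\mathbb{H}^2$. It is transverse to the fibres and has the
  stated holonomy.

  Consider a unit vector at distance $\varrho$ from the $j$-th cone point,
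  making the angle $\psi$ with the radial direction. Seen from the cone
  point, its endpoint has the angle $\delta_j\theta_j+b_\varrho(\psi)$,
  where $b_\varrho$ is a smooth family of diffeomorphisms of $\T$ with
  $b_0=\mathrm{id}$. The fibre angle $y':=\theta_j+b_\varrho(\psi)$ is
  homotopic to the one induced by a frame of $TS^2$ on the disc. These
  trivializations therefore correspond to the degree $2$, and in them the
  foliation is $\ker(\dd y'-(1-\delta_j)\dd\theta_j)$. Reversing the
  fibres, $y:=-y'$, gives $e=-2$ and $r_j=1-\delta_j$.
\end{proof}

\subsection{Four Lines in the Projective Plane}
\label{Sec: four lines}

Let $L_1,\dots,L_4\subset\mathbb{CP}^2$ be lines in general position. Near
each point $L_i\cap L_j$ choose holomorphic coordinates $(z_i,z_j)$ with
$L_i=\{z_i=0\}$ and $L_j=\{z_j=0\}$. We denote their arguments by
$\theta_i,\theta_j\in\T$.

There is a K\"ahler form $\omega$ which is a constant multiple of the
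standard form in each of these six charts, near the origin. Indeed, after
subtracting a pluriharmonic function, a local potential $\phi$ of the
Fubini--Study form satisfies $\phi(0)=0$ and $\phi\geq2a|z|^2$ for some
$a>0$. We replace it by the regularized maximum of $\phi$ and $a|z|^2+a'$,
with $a'>0$ small. After rescaling the coordinates, $\omega$ is a multiple
of the standard form on six disjoint unit bidiscs, each of which meets only
two of the lines.

Identify a neighbourhood of $L_i$ smoothly with a disc bundle in a
Hermitian line bundle of degree $1$. We do so in such a way that the
projection is $z_j$ and the fibre coordinate is $z_i$ over each disc
$\{|z_j|\leq\frac12\}\subset L_i$. For small $\varepsilon>0$, let $O_0$ be
the complement of the four open $\varepsilon$-tubes. It is a compact
manifold with six corner tori $\{|z_i|=|z_j|=\varepsilon\}$.

We obtain $O$ from $O_0$ by treating the corners in two ways.
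\begin{itemize}
\item The corners $12$, $23$ and $34$ are \emph{rounded}, by means of a
  convex curve in the plane of $(|z_i|^2,|z_j|^2)$.
\item The corners $13$, $14$ and $24$ are \emph{cut}, with the coprime
  weights
  \[
    (p_{13},p_{31})=(1,8)\,,\qquad(p_{14},p_{41})=(16,11)\,,\qquad
    (p_{24},p_{42})=(5,2)\,.
  \]
  This means that we remove the set
  $\{p_{ij}|z_i|^2+p_{ji}|z_j|^2<\frac1{100}\}$ and collapse the orbits of
  $p_{ij}\partial_{\theta_i}+p_{ji}\partial_{\theta_j}$ on the new part of
  the boundary.
\end{itemize}
The circle actions in the second item are free on $O_0$, because
$z_iz_j\neq0$ there. So this operation is a symplectic cut \cite{Lerman}.
The result is a compact symplectic manifold $(O,\omega)$ with smooth
boundary $Z$.

The boundary consists of the following pieces. For each $i$ there is the
$\varepsilon$-circle bundle $Z_i$ over the complement in $L_i$ of the
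three discs $\{|z_j|<\frac14\}$. At a rounded corner, $Z_i$ and $Z_j$ are
joined by a copy of $\T^2\times[0,1]$. At a cut corner, each of $Z_i$ and
$Z_j$ is closed off by its own solid torus. In particular $Z$ is connected,
and the pieces $Z_1,Z_2,Z_3,Z_4$ form a chain.

\begin{lemma}\label{Lem: contractible}
  The manifold $O$ is contractible.
\end{lemma}
\begin{proof}
  The manifold $O_0$ is homotopy equivalent to the complement of the four
  lines, so $\chi(O_0)=3-(4\cdot2-6)=1$. By Zariski's theorem on lines in
  general position its fundamental group is abelian. It is generated by
  the meridians $\mu_1,\dots,\mu_4$, with the single relation
  $\sum_i\mu_i=0$.

  The three collapsed hypersurfaces become properly embedded annuli in
  $O$, whose complement is homotopy equivalent to $O_0$. Hence $\chi(O)=1$,
  and $\pi_1(O)$ is the quotient of $\pi_1(O_0)$ by the classes
  $p_{ij}\mu_i+p_{ji}\mu_j$. In the basis $\mu_1,\mu_3,\mu_4$, the classes
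  of the corners $13$, $24$ and $14$ are the rows of
  \[
    \begin{pmatrix}1&8&0\\-5&-5&-3\\16&0&11\end{pmatrix}\,.
  \]
  This matrix has determinant $1$, so $O$ is simply connected.

  Since $Z$ is connected, $H_1(O,Z)=0$ and $H^1(O,Z)=0$. By duality
  $H^3(O)=0$ and $H_3(O)=0$. Thus $H_2(O)$ is free of rank $\chi(O)-1=0$,
  and $O$ is contractible.
\end{proof}

We now foliate $Z$. Consider the forms
$\vartheta_{ij}:=\dd\theta_i+r_{ij}\dd\theta_j$, with the following slopes.
\begin{center}
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{c|cccc}
    $r_{ij}$ & $j=1$ & $j=2$ & $j=3$ & $j=4$\\\hline
    $i=1$ & & $6/7$ & $-1/8$ & $-16/11$\\
    $i=2$ & $7/6$ & & $1/3$ & $-5/2$\\
    $i=3$ & $-8$ & $3$ & & $4$\\
    $i=4$ & $-11/16$ & $-2/5$ & $1/4$ &
  \end{tabular}
\end{center}
At the rounded corners we have $r_{ij}>0$ and $r_{ij}r_{ji}=1$. At the cut
corners we have $r_{ij}=-p_{ij}/p_{ji}$.

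\begin{proposition}\label{Prop: foliation}
  For small $\varepsilon$ there is a foliation $\F_0$ of $Z$ by symplectic
  surfaces with the following properties.
  \begin{enumerate}
  \item It is transverse to the fibres of each $Z_i$, and it equals
    $\ker\vartheta_{ij}$ near the boundary torus of $Z_i$ at the corner
    $ij$ and on the piece attached to this torus.
  \item It is invariant under the circle action on $Z_2$ and on $Z_3$.
  \item The holonomy group of $\F_0|_{Z_4}$ acts minimally on a fibre.
  \end{enumerate}
\end{proposition}
\begin{proof}
  We apply Lemma~\ref{Lem: horizontal} to the unit normal bundle of $L_i$
  and the discs $\{|z_j|\leq\frac12\}$. The second and third rows of the
  table add up to $-1$, so case (a) applies with $e=1$. The first row is
  \[
    \big(1-\tfrac17\,,\ 0-\tfrac18\,,\ -1-\tfrac5{11}\big)\,,
  \]
  so case (b) applies with $e=1$. For $L_4$ we pass to the quotient by the
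  fibrewise action of $\mathbb{Z}/3$. It has degree $e=3$, fibre angle
  $3\theta_4$ and slopes
  \[
    (3r_{41},3r_{42},3r_{43})
    =\big(-2-\tfrac1{16}\,,\ -1-\tfrac15\,,\ 1-\tfrac14\big)\,.
  \]
  Case (b) applies again, and we pull the resulting foliation back.

  These four foliations do not depend on $\varepsilon$. As
  $\varepsilon\to0$, the restriction of $\omega$ to $Z_i$ converges
  uniformly to the pull-back of the area form of $L_i$. Hence their leaves
  are symplectic for small $\varepsilon$.

  At a rounded corner, $\vartheta_{ij}$ and $\vartheta_{ji}$ are
  proportional and define a foliation of $\T^2\times[0,1]$. The
  characteristic direction there is spanned by
  $a\partial_{\theta_i}+b\partial_{\theta_j}$, with $a,b\geq0$ not both
  zero, and $\vartheta_{ij}$ is positive on this vector. At a cut corner,
  $p_{ji}\vartheta_{ij}$ is the differential of the invariant circle-valued
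  function $p_{ji}\theta_i-p_{ij}\theta_j$. It therefore descends to the
  solid torus attached to $Z_i$ and foliates it by meridian discs. The
  characteristic direction there is spanned by $\partial_{\theta_i}$, and
  $\vartheta_{ij}(\partial_{\theta_i})=1$. This defines $\F_0$ and proves
  the first two properties.

  The holonomy group of $Z_4/(\mathbb{Z}/3)$ is the cocompact triangle
  group of type $(16,5,4)$, which acts minimally on
  $\partial\mathbb{H}^2$. A minimal set in a fibre of $Z_4$ thus projects
  onto the quotient circle. Its three translates under $\mathbb{Z}/3$ are
  minimal sets, hence equal or disjoint, and they cover the fibre. Since
  the fibre is connected, it is itself minimal.
\end{proof}

\subsection{Prescribing the Holonomy}

Since $r_{34}$ is an integer, there is a torus between $Z_3$ and $Z_4$
which $\F_0$ cuts in circles. We are free to reglue the leaves along it.

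\begin{proposition}\label{Prop: rich}
  There is a foliation $\F$ of $Z$ such that $(O,\omega,\F)$ is a filled
  foliation with rich holonomy.
\end{proposition}
\begin{proof}
  In the chart at $L_3\cap L_4$ consider
  $Y:=\{|z_3|=\varepsilon,\ \frac18\leq|z_4|\leq\frac14\}$. The functions
  $z_4$ and $y:=\theta_3+4\theta_4$ identify $Y$ with the product of an
  annulus and $\T$. On $Y$ the leaves of $\F_0$ are the level sets of $y$,
  and the characteristic direction is spanned by $\partial_y$. The closure
  of $Z\setminus Y$ has two components, $Z_-\supset Z_1\cup Z_2\cup Z_3$
  and $Z_+\supset Z_4$. The holonomy of $\F_0$ in each of them induces a
  pseudogroup on the circle with coordinate $y$.

  \emph{The pseudogroup of $Z_-$ contains $y\mapsto y+\frac12$.} Indeed,
  the slopes $r_{3j}$ are integers, so $y$ extends to a first integral
  $Z_3\to\T$ of $\F_0$. At the corner $23$ it equals $\theta_3+3\theta_2$
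  up to a constant. The holonomy group of $Z_2$ consists of rotations, and
  it contains $\theta_2\mapsto\theta_2+\frac12$ because $r_{24}=-\frac52$.
  This rotation changes $y$ by $\frac12$ modulo $1$.

  \emph{All orbits of the pseudogroup of $Z_+$ are dense.} Indeed, $y$
  restricts to a covering map on a boundary fibre of $Z_4$ at the corner
  $34$, and the holonomy of $Z_4$ is minimal on this fibre.

  Choose six points in one orbit of the second pseudogroup. We then find a
  small interval $J\subset\T$ and elements $h_1,\dots,h_6\colon J\to\T$ of
  this pseudogroup whose images are disjoint and cyclically ordered. We
  regard $J$ as a transversal in $\partial Z_+$ and identify it with
  $(-30,30)$ by a coordinate $w$ compatible with the coorientation. Next
  choose orientation preserving embeddings
  $\kappa_1,\kappa_2,\kappa_3\colon[-10,10]\to\T$ such that the images of
  \[
    \kappa_1\,,\ \kappa_2\,,\ \kappa_3\,,\
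    \kappa_1+\tfrac12\,,\ \kappa_2+\tfrac12\,,\ \kappa_3+\tfrac12
  \]
  are disjoint and cyclically ordered. With $g_k$ as in
  Definition~\ref{Def: rich}, there is an orientation preserving
  diffeomorphism $\psi$ of $\T$ such that, on $[-10,10]$,
  \[
    \psi\circ\kappa_k=h_k\,,\qquad
    \psi\circ(\kappa_k+\tfrac12)=h_{k+3}\circ g_k\,,\qquad k=1,2,3\,.
  \]

  Let $\psi_\varrho$, for $\frac18\leq\varrho\leq\frac14$, be an isotopy
  which equals the identity near $\varrho=\frac14$ and equals $\psi$ near
  $\varrho=\frac18$. Let $\F$ agree with $\F_0$ outside $Y$ and have the
  leaves $\{y=\psi_{|z_4|}(y_0)\}$, $y_0\in\T$, inside $Y$. These are
  transverse to $\partial_y$, so $(O,\omega,\F)$ is a filled foliation.
  Crossing $Y$ from $Z_-$ to $Z_+$ now has the holonomy $\psi$. Hence the
  holonomy pseudogroup of $\F$ contains
  \[
    w\longmapsto h_{k+3}^{-1}\Big(\psi\big(\psi^{-1}(h_k(w))+\tfrac12\big)\Big)
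    =g_k(w)\,,\qquad|w|<10\,.
  \]

  Finally, every leaf of $\F|_{Z_i}$ meets all three boundary tori of
  $Z_i$, the leaves in the connecting pieces cross them, and the leaves in
  the solid tori reach their boundaries. So every leaf of $\F$ meets
  $Z_4$ and $\partial Z_+$. By the density of the orbits it meets the
  subinterval $(0,1)$ of $J$. An adapted chart around $J$ thus satisfies
  Definition~\ref{Def: rich}.
\end{proof}

\section{Spheres and Further Examples}
\label{Sec: spheres}

We can now assemble the preceding results.

\begin{theorem}\label{Thm: spheres}
  \leavevmode
  \begin{enumerate}
  \item For every $d\geq5$ the standard sphere $S^d\subset\R^{d+1}$
    carries a perfect Poisson structure, whose leaves have dimension two
    or four. Every $f\in C^\infty(S^d)$ can be written as
    \[
      f=\sum_{i=1}^{d+1}\{f_i,x_i\}\,,\qquad f_i\in C^\infty(S^d)\,.
    \]
  \item There is a smooth homotopy $4$-sphere with a perfect Poisson
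    structure.
  \item For $1\leq d\leq3$ every Poisson structure on $S^d$ has a non-zero
    positive trace.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Propositions~\ref{Prop: criterion} and \ref{Prop: rich}, the manifold
  \[
    \partial(O\times D^{d-3})=(O\times S^{d-4})\cup(Z\times D^{d-3})
  \]
  has a perfect Poisson structure for every $d\geq4$, with the leaves
  \eqref{Eq: leaves}. Since $O$ is simply connected and $Z$ is connected,
  this manifold is simply connected by van Kampen's theorem. It bounds
  $O\times D^{d-3}$, which is contractible by
  Lemma~\ref{Lem: contractible}. So it is a homotopy sphere, which proves
  item 2.

  A compact contractible smooth manifold of dimension at least six with
  simply connected boundary is diffeomorphic to a disc
  \cite[\S9, Prop.~A]{Milnor}. For $d\geq5$ we thus have
  $O\times D^{d-3}\cong D^{d+1}$. Together with
  Remark~\ref{Rmk: number of brackets} this proves item 1. Item 3 is
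  Proposition~\ref{Prop: low dimension}.
\end{proof}

\begin{corollary}
  The Poisson structures in items 1 and 2 of Theorem~\ref{Thm: spheres}
  have the following properties.
  \begin{enumerate}
  \item No leaf has finite Liouville volume, and there is no Poisson map
    into them from a non-empty closed symplectic manifold.
  \item No Hamiltonian vector field has a non-zero classical KMS
    functional, at any temperature.
  \item No formal star product quantizing them has a non-zero
    $\mathbb{C}[[\hbar]]$-linear trace.
  \end{enumerate}
\end{corollary}
\begin{proof}
  In item 1, the push-forward of the Liouville measure would be a non-zero
  trace. The KMS functionals of $\{\cdot,h\}$ at inverse temperature
  $\beta$ correspond to positive traces through multiplication by
  $e^{\beta h}$ \cite[Sec.~2.2]{DW}, which gives item 2. In item 3, the
  lowest non-vanishing order of a trace would be a non-zero Poisson trace.
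\end{proof}

\begin{example}
  Let $W$ be any compact connected manifold and take $X=W\times D^2$.
  Since $O\times D^2\cong D^6$, the manifold $\partial(W\times D^6)$
  carries a perfect Poisson structure. Taking for $W$ a regular
  neighbourhood of a finite connected complex $K$ in a Euclidean space of
  large dimension, we obtain perfect Poisson manifolds which have the
  homotopy type of $K$ up to any prescribed degree.
\end{example}

\begin{remark}
  The homotopy sphere in Theorem~\ref{Thm: spheres} is the double of the
  manifold $O$ of Section~\ref{Sec: four lines}. We do not know whether it
  is diffeomorphic to $S^4$. If it is, then $S^d$ carries a perfect Poisson
  structure exactly when $d\geq4$.
\end{remark}

\end{document}
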